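\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\err}{\mathrm{err}}

\title{Estimating the distance from Reed--Muller codes\\ is exponentially harder than testing}
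\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami and Lovett proved that the distance from any testable affine-invariant property can be estimated with a number of queries independent of the size of the domain. For graph properties, estimation is now known to cost only polynomially more than testing. We show that for affine-invariant properties the loss is at least exponential, already for low degree polynomials. Polynomials of degree $d$ over $\F_2$ are testable with $O(2^d+1/\eps)$ queries, yet estimating the distance from them to within $2^{-d}$ requires $2^{2^{\Omega(d)}}$ adaptive queries. The same holds over every prime field.

We deduce that there is a single affine-invariant property which is testable with $\mathrm{poly}(1/\eps)$ queries, and whose distance takes $\exp(\eps^{-\Omega(1)})$ queries to estimate. We also show that when the field is allowed to grow, testability does not imply estimability at all. The main proof encodes a recursive certificate for the trace of a matrix as the problem of extending a partial function to a polynomial.
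\end{abstract}

\section{Introduction}

Property testing began with the linearity test of Blum, Luby and Rubinfeld~\cite{BLR} and the low degree tests of Rubinfeld and Sudan~\cite{RS}. Over small fields the cost of low degree testing is by now understood up to constant factors~\cite{AKKLR,BKSSZ,HSS}. A tester says little about a function that fails it, and one often wants to know \emph{how far} the function is from the property. This task was formalized by Parnas, Ron and Rubinfeld~\cite{PRR}. For general properties of strings it can be much harder than testing, as Fischer and Fortnow~\cite{FF} showed.

Symmetry changes the picture. Fischer and Newman~\cite{FN} proved that the distance from every testable graph property can be estimated, and Hatami and Lovett~\cite{HL} proved the same for affine-invariant properties of functions on $\F_p^n$. Both proofs rest on regularity lemmas, and they leave open how much more estimation costs than testing. For graphs, Carenini and Seth~\cite{CS} recently showed that the loss is polynomial. In this article we show that the algebraic setting is different. The loss is at least exponential, and this happens for the most studied property in the area.

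\subsection{Testability and estimation}

Fix a prime $p$, and let $\F=\F_p$. We write $\dist(f,g)$ for the fraction of points on which $f$ and $g$ differ, and $\dist(f,\cP)$ for its minimum over all $g\in\cP$ with the same domain. A function is \emph{$\delta$-close} to $\cP$ if this distance is at most $\delta$, and \emph{$\delta$-far} otherwise. A property $\cP$ of functions on the spaces $\F^n$ is \emph{affine-invariant} if $Af:=f\circ A$ belongs to $\cP$ whenever $f\in\cP$ and $A:\F^m\to\F^n$ is affine.

\begin{definition}[Testers and estimators]
An \emph{$\eps$-tester} for $\cP$ accepts functions in $\cP$ and rejects functions that are $\eps$-far from $\cP$. An \emph{$\eps$-estimator} outputs $\dist(f,\cP)$ with additive error at most $\eps$. Both are randomized, may be adaptive, and must succeed with probability at least $2/3$. A tester is \emph{one-sided} if it never rejects a member of $\cP$.

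An algorithm has \emph{dimension} at most $m$ if, in every run, its queries lie in an affine subspace of dimension $m$. The subspace may depend on the run.
\end{definition}

The dimension of an algorithm is at most its number of queries. It can be far smaller. The estimator of Hatami and Lovett reads $f$ on a random affine subspace of dimension $m$ and outputs the distance of this restriction from $\cP$. It has dimension $m$ and makes $p^m$ queries.

Let $\RM(d)$ be the Reed--Muller code, that is, the property of being a polynomial of degree at most $d$. Put
$$\Delta_d=p^{-d/(p-1)}.$$
A nonzero polynomial of degree at most $d$ is nonzero on at least a $\Delta_d$ fraction of its domain. Up to a constant factor, $\Delta_d$ is the minimum distance of the code.

\begin{theorem}[\cite{BKSSZ} for $p=2$, and \cite{HSS}]\label{thm:test}
There is $\kappa=\kappa(p)>0$ with the following property. Let $t=\lceil (d+1)/(p-1)\rceil$ and $n\ge t$. The restriction of any $f:\F^n\to\F$ to a random $t$-dimensional affine subspace has degree larger than $d$ with probability at least $\kappa\min\{1,p^t\,\dist(f,\RM(d))\}$.
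\end{theorem}

Thus $\RM(d)$ has a one-sided $\eps$-tester with $O(1/\Delta_d+1/\eps)$ queries. Here and below, implied constants may depend on $p$.

\subsection{Our contribution}

Our main result is the following lower bound.

\begin{theorem}\label{thm:main}
For every prime $p$ there are $c,\eps_0>0$ such that the following holds. Let $0<\eps<\eps_0$ and $d\ge1$, and suppose that
$$\Delta_d/\eps\ \le\ \delta\ \le\ 1-1/p-\sqrt{\eps}.$$
For all sufficiently large $n$, an algorithm that distinguishes functions $f:\F^n\to\F$ which are $\delta$-close to $\RM(d)$ from those which are $(1+\eps)\delta$-far from $\RM(d)$ has dimension at least $2^{\eps^{-c}}$. In particular, it makes at least $2^{\eps^{-c}}$ queries.
\end{theorem}

The range of $\delta$ starts at a factor $1/\eps$ above the minimum distance, which is also the list decoding radius~\cite{GKZ,BL}. It ends just below the distance of a random function. Taking $\delta=1/4$ and $\eps=8\Delta_d$ gives the following separation.

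\begin{corollary}\label{cor:main}
The code $\RM(d)$ has a $\Delta_d$-tester with $2^{O(d)}$ queries, but every $\Delta_d$-estimator for it has dimension $2^{2^{\Omega(d)}}$.
\end{corollary}

So no general theorem can turn a $q$-query tester into an $\eps$-estimator with $2^{(q/\eps)^{o(1)}}$ queries. The estimator of~\cite{HL}, which reads its whole subspace, needs a number of queries that is triply exponential in $d$.

In Corollary~\ref{cor:main} the property changes with the accuracy. The separation also holds for one fixed property.

\begin{theorem}\label{thm:single}
For every prime $p$ there is an affine-invariant property $\cP$, of functions with values in a set of size $p+2$, such that the following holds for all small $\eps>0$.
\begin{itemize}
\item For some $k=O(\log(1/\eps))$, checking whether $Af\in\cP$ for a random affine map $A:\F^k\to\F^n$ is a one-sided $\eps$-tester. It is non-adaptive and makes $\mathrm{poly}(1/\eps)$ queries.
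\item For large $n$, every $\eps$-estimator for $\cP$ has dimension at least $2^{\eps^{-\Omega(1)}}$.
\end{itemize}
\end{theorem}

Kaufman and Sudan~\cite{KS} introduced affine invariance in a setting that also allows large fields. Its basic case concerns functions on a finite field $\K$, with invariance under the maps $x\mapsto ax+b$. There the theorem of Hatami and Lovett fails outright.

\begin{theorem}\label{thm:large}
Let $\K=\F_{2^n}$, where $n$ is even and large. There is an $\F_2$-linear space $\cP$ of functions $\K\to\F_2^2$, invariant under all maps $x\mapsto ax+b$, which has a one-sided $\eps$-tester with $O(1/\eps)$ queries for every $\eps>0$, and for which every $0.05$-estimator makes at least $n$ queries.
\end{theorem}

We know of no earlier super-polynomial separation between testing and estimation for an affine-invariant property. Recent work has given strong positive results for polynomials of \emph{fixed} degree, such as the quasipolynomial inverse theorem of Mili\'cevi\'c~\cite{Mil} in high characteristic and the polynomial time quadratic Goldreich--Levin algorithm of Arunachalam, Dutt, Grewal and Gupte~\cite{ADGG}. Theorem~\ref{thm:main} shows that, whatever is true in each fixed degree, the cost of estimation must deteriorate doubly exponentially as the degree grows.

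Several of our ingredients have precedents. Making a statement easy to test by attaching a certificate, and hard to estimate by destroying the certificate, is the idea of Fischer and Fortnow~\cite{FF}. Our certificate is modelled on the sum-check protocol~\cite{LFKN}, and its repeated squaring is in the spirit of the construction of Mayr and Meyer~\cite{MM}. The new points are a certificate of low degree that uses no basis known to the verifier, and a way to impose it through the distance from $\RM(d)$ alone.

\subsection{Proof overview}

We start with a question that cannot be answered on a subspace of small dimension. Let $B_1,\ldots,B_N$ be independent linear forms, and let $\lambda$ be another linear form. Is $\lambda$ in the span of the $B_\alpha$? On a random subspace of dimension slightly less than $N$, the $B_\alpha$ span all linear forms, so the answer always appears to be yes. We reduce this question, with $N$ doubly exponential in $d$, to estimating the distance from $\RM(d)$.

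The first step is to write a certificate for a positive answer. If $\lambda=\sum_\alpha c_\alpha B_\alpha$, then $\lambda$ is the trace of the bilinear form
$$\Big(\sum_\alpha B_\alpha X_\alpha\Big)\Big(\sum_\beta c_\beta X'_\beta\Big)$$
in the new variables $X,X'$. So it suffices to certify traces. The trace of a $2\times2$ matrix is certified by listing its four entries. We show that the trace of an $N^2\times N^2$ matrix can be certified by six traces of $N\times N$ matrices, at the cost of increasing the degree by $8$. After $j$ rounds we have $N=2^{2^j}$, while the certificate consists of only $2^{O(j)}$ polynomials of degree $O(j)$. The conditions on these polynomials are \emph{linear} equations, whose coefficients are fixed polynomials of degree at most $6$.

The second step is to pack the certificate into one polynomial $P$. Each unknown polynomial is made the coefficient of a monomial in $O(j)$ address variables. A linear equation then says that $P$ vanishes on a certain set, on which the address is a low degree function of the other variables. We obtain a partial function that extends to a polynomial of degree $O(j)$ if $\lambda$ is in the span. If $\lambda$ is a new variable, then every polynomial of this degree disagrees with it on a $2^{-O(j)}$ fraction of the space.

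The last step is to fill the undefined points with random values. All polynomials pay essentially the same price on these points. Hence the distance from the code reveals whether an extension exists. A padding argument lets us choose $d$ and $\delta$ freely.

\subsection{Comparison with graph property testing}

For graphs, the bound of Fischer and Newman~\cite{FN} was reduced to a doubly exponential one by Gishboliner, Kushnir and Shapira~\cite{GKS23}, and then to a polynomial one by Carenini and Seth~\cite{CS}. A graph is a relation of fixed arity. In contrast, a single function on $\F^n$ carries multilinear forms of every arity, through its derivatives. Raising the arity by a constant multiplies the cost of testing by a constant, but in our construction it squares the dimension that an estimator has to see. This is the source of the separation.

We prove lower bounds only, and we do not know whether they are tight. The following questions remain open.
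\begin{itemize}
\item Does a $q$-query tester for an affine-invariant property over $\F_p$ always yield an estimator with $\exp(\mathrm{poly}(q/\eps))$ queries?
\item Can the distance from $\RM(d)$ be estimated to within $0.01$ with $2^{\mathrm{poly}(d)}$ queries?
\item Does testability imply estimability for affine-invariant properties of functions on a prime field of growing size?
\end{itemize}

\section{Background}

\paragraph{Notation}
Let $[k]=\{1,\ldots,k\}$. For a set $S$, we denote its indicator vector by $1_S$, and we write $a^S=\prod_{\sigma\in S}a_\sigma$. If $\varphi$ is a partial function on a finite set and $P$ is a total one, then $\err(P,\varphi)$ is the fraction of the \emph{whole} set on which $\varphi$ is defined and differs from $P$.

\subsection{Polynomials and leading forms}

Let $\cU$ be a finite set of variables. We identify a function $\F^{\cU}\to\F$ with the unique polynomial that computes it and has degree less than $p$ in each variable. Summing a function over all values of one variable lowers its degree by at least $p-1$, since $\sum_{z\in\F}z^i=0$ for $i<p-1$.

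Consider the graded ring
$$\cA=\F[\cU]/(u^p:u\in\cU).$$
For a function $P$ of degree at most $D$, let $P^{(D)}\in\cA$ be its homogeneous part of degree $D$. Replacing $u^p$ by $u$ lowers the degree of a monomial. Therefore
\begin{equation}\label{eq:lead}
(PR)^{(D+D')}=P^{(D)}R^{(D')}\qquad\text{if }\deg P\le D\text{ and }\deg R\le D'.
\end{equation}

Let $W\subseteq\cU$. Every $P\in\cA$ is uniquely a linear combination of the monomials in $W$, with coefficients that do not involve $W$. We denote the coefficient of the monomial $m$ by $[m]_WP$. For disjoint sets $W,W'$ and monomials $m,m'$ in them, we have $[m']_{W'}[m]_WP=[mm']_{W\cup W'}P$.

\subsection{Useful claims}

The first claim says that a product of $w$ variables can be treated as one variable of degree $w$.

\begin{claim}\label{cl:weights}
Let $\Sigma$ be a finite set with integer weights $w_\sigma\ge1$. For variables $y=(y_{\sigma,r})_{\sigma\in\Sigma,\,r\in[w_\sigma]}$, define $a(y)\in\F^\Sigma$ by $a(y)_\sigma=\prod_r y_{\sigma,r}$. For every polynomial $P(y,u)$ of degree at most $d$ there is a function
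$$\tilde P(a,u)=\sum_{\mu\in\{0,\ldots,p-1\}^\Sigma}a^\mu P_\mu(u),\qquad \deg P_\mu\le d-\sum_\sigma w_\sigma\mu_\sigma,$$
with the following property. If $P(y,u)=b$ for all $y$ with $a(y)=a$, then $\tilde P(a,u)=b$. A negative bound on the degree means that $P_\mu=0$.
\end{claim}

\begin{proof}
First take one group of variables $y_1,\ldots,y_w$, with product $g$. Define a linear map $\pi$, from functions of $y$ to functions of one variable $a$, by
$$\pi(y^\alpha)=\begin{cases}
a^k&\text{if }\alpha=(k,\ldots,k)\text{ with }1\le k\le p-1,\\
1&\text{if }\alpha\in\{0,p-1\}^w\text{ and some entry is }0,\\
0&\text{if the entries of $\alpha$ are not all congruent modulo }p-1.
\end{cases}$$
These cases cover all reduced monomials. In each of them $\pi(g\,y^\alpha)=a\,\pi(y^\alpha)$ as functions. Hence $\pi(\phi(g)P)=\phi(a)\pi(P)$ for every $\phi:\F\to\F$. Also $\pi(1)=1$, and $\pi$ produces $a^k$ only from a monomial of degree at least $wk$.

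Apply this map to each group of variables, with $u$ as a parameter, and call the result $\tilde P$. The degree bounds follow. Now fix $u$, and let $\phi$ be the indicator function of a point of $\F^\Sigma$. If $\phi(a(y))(P-b)$ vanishes identically, then so does $\phi(a)(\tilde P-b)$.
\end{proof}

The second claim uses the standard correlation bound for the generalized inner product, as in Viola and Wigderson~\cite{VW}.

\begin{claim}\label{cl:balanced}
For all $w,K\ge1$ and all sufficiently large $n$, there is a polynomial $G:\F^n\to\F$ of degree $w$ with the following property. Partition $\F^n$ into cells according to the values of any $K$ polynomials of degree less than $w$. Call a cell \emph{balanced} if $G$ takes every value on at least a $1/(2p)$ fraction of it. Then the balanced cells cover at least half of $\F^n$.
\end{claim}

\begin{proof}
Let $G$ be the sum of $\lfloor n/w\rfloor$ products of $w$ variables, on disjoint sets of variables. Put $\mathsf e(x)=e^{2\pi ix/p}$. If $c\ne0$ and $\deg Q<w$, then
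$$|\E\,\mathsf e(cG+Q)|\le\|\mathsf e(cG)\|_{U^w}=\|\mathsf e(cv_1\cdots v_w)\|_{U^w}^{\lfloor n/w\rfloor}.$$
The last Gowers norm is less than $1$, because the $w$-fold derivative of $cv_1\cdots v_w$ is not constant. So these averages are bounded by some $\beta$ that tends to $0$ with $n$, uniformly in $c$ and $Q$.

Expanding indicator functions in characters gives $|\Pr[v\in C,\ G(v)=b]-\Pr[v\in C]/p|\le\beta$ for every cell $C$ and every $b\in\F$. An unbalanced cell therefore has measure at most $2p\beta$, and there are at most $p^K$ cells.
\end{proof}

The last claim is a second moment bound of the kind used in~\cite{HL}.

\begin{claim}\label{cl:sample}
Let $\Psi$ be a $[0,1]$-valued function on the affine maps $\F^l\to\F^n$, with mean $\E\Psi$. For independent uniform affine maps $A:\F^k\to\F^n$ and $B:\F^l\to\F^k$,
$$\E_A\big(\E_B\Psi(AB)-\E\Psi\big)^2\le p^{2l+1-k}.$$
\end{claim}

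\begin{proof}
Expand the square using two independent maps $B,B'$. Each is determined by $l+1$ uniform points of $\F^k$. Except with probability $p^{2l+1-k}$, all $2l+2$ points are affinely independent. In that case $AB$ and $AB'$ are independent and uniform, and the term vanishes.
\end{proof}

\section{Linear systems with polynomial coefficients}

\begin{definition}[Systems]\label{def:system}
A \emph{system} consists of a set $\cU$ of variables, unknowns $\Phi_1,\ldots,\Phi_M$ with prescribed degrees $d_1,\ldots,d_M$, and equations
$$\sum_{i\in I_e}R_{e,i}\Phi_i=0.$$
We require that $2\le|I_e|\le5$, that each $R_{e,i}\in\F[\cU]$ is a homogeneous multilinear polynomial of degree at most $6$, and that $\deg R_{e,i}+d_i$ has the same value $D_e$ for all $i\in I_e$.

An \emph{exact solution} is a solution in $\F[\cU]$ in which $\Phi_i$ is homogeneous of degree $d_i$, possibly zero. A \emph{formal solution} is a solution in $\cA$.
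\end{definition}

\subsection{A certificate for traces}

Put $J_0=\{1,2\}$ and $J_{j+1}=J_j\times J_j$, so that $|J_j|=2^{2^j}$. A \emph{block of level $j$} is a family of distinct variables indexed by $J_j$.

\begin{lemma}\label{lem:trace}
Let $H$ and $T$ be unknowns of degrees $D\ge2$ and $D-2$, and let $X,X'$ be disjoint blocks of level $j$. There is a collection of equations $\cT_j(H,T;X,X')$, as in Definition~\ref{def:system}, which uses some new variables and at most $6^{j+1}-2$ new unknowns, of degrees between $D-2$ and $D+8j$. Its coefficients involve only the set $W$ consisting of $X$, $X'$ and the new variables. It has the following properties.
\begin{itemize}
\item \emph{Completeness.} Suppose that $H=\sum_{\alpha,\beta}h_{\alpha,\beta}X_\alpha X'_\beta$ and $T=\sum_\alpha h_{\alpha,\alpha}$, where the $h_{\alpha,\beta}$ are homogeneous of degree $D-2$ and do not involve $W$. Then this assignment extends to an exact solution.
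\item \emph{Soundness.} Every formal solution satisfies $\ [1]_WT=\sum_{\alpha}[X_\alpha X'_\alpha]_WH$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, introduce four unknowns $h_{\alpha,\beta}$ of degree $D-2$ and the equations
$$H=\sum_{\alpha,\beta}X_\alpha X'_\beta\,h_{\alpha,\beta},\qquad T=h_{1,1}+h_{2,2}.$$
Completeness is clear. Soundness holds because $[X_\alpha X'_\alpha]_WH=[1]_Wh_{\alpha,\alpha}$.

Now let $X,X'$ have level $j+1$. Below, $\alpha,\beta,\gamma,\zeta$ range over $J_j$, and $\alpha\beta$ denotes an element of $J_{j+1}$. Introduce eight new blocks $Y^1,\ldots,Y^4,Z^1,\ldots,Z^4$ of level $j$, and put
$$E=\sum_{\alpha,\beta,\gamma,\zeta}X_{\alpha\beta}X'_{\gamma\zeta}\,Y^1_\alpha Y^2_\beta Y^3_\gamma Y^4_\zeta .$$
Introduce six unknowns: $K$ of degree $D+2$, $K'$ of degree $D$, and $G_i$ of degree $D+8-2i$ for $0\le i\le3$. Write $G_4=H$. The equations are $G_0=EK$ together with
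$$\cT_j(G_{i-1},G_i;Y^i,Z^i)\quad(1\le i\le4),\qquad \cT_j(K,K';Z^1,Z^3),\qquad \cT_j(K',T;Z^2,Z^4).$$
Each of the six copies of $\cT_j$ has its own new variables and unknowns. The number of new unknowns is at most $6+6(6^{j+1}-2)\le6^{j+2}-2$, and their degrees lie between $D-2$ and $D+8(j+1)$.

For completeness, set
$$K=\sum h_{\alpha\beta,\gamma\zeta}\,Z^1_\alpha Z^2_\beta Z^3_\gamma Z^4_\zeta,\qquad G_0=EK.$$
The polynomial $G_0$ is linear in each of the eight blocks. Taking its traces successively in $(Y^1,Z^1),\ldots,(Y^4,Z^4)$ produces $G_1,G_2,G_3$, and finally
$\sum h_{\alpha\beta,\gamma\zeta}X_{\alpha\beta}X'_{\gamma\zeta}=H$.
Let $K'$ be the trace of $K$ in $(Z^1,Z^3)$. The trace of $K'$ in $(Z^2,Z^4)$ is $\sum h_{\alpha\beta,\alpha\beta}=T$. None of these polynomials involves the new variables of the six copies, so the induction hypothesis applies to each copy.

For soundness, let $W'=W\setminus(X\cup X')$. Given a formal solution, define
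$$k_{\alpha\beta,\gamma\zeta}=[Z^1_\alpha Z^2_\beta Z^3_\gamma Z^4_\zeta]_{W'}K.$$
These elements may involve $X$ and $X'$. The first four copies of $\cT_j$ have pairwise disjoint variable sets $W_1,\ldots,W_4\subseteq W'$. By induction, every monomial $m$ in $W'\setminus W_i$ satisfies
$$[m]_{W'}G_i=\sum_\alpha[m\,Y^i_\alpha Z^i_\alpha]_{W'}G_{i-1}.$$
Applying this for $i=4,3,2,1$ gives
\begin{equation}\label{eq:H}
[1]_{W'}H=\sum\,[Y^1_\alpha Y^2_\beta Y^3_\gamma Y^4_\zeta\,Z^1_\alpha Z^2_\beta Z^3_\gamma Z^4_\zeta]_{W'}(EK)=\sum X_{\alpha\beta}X'_{\gamma\zeta}\,k_{\alpha\beta,\gamma\zeta}.
\end{equation}
The second equality holds because every term of $E$ contains exactly one variable from each block $Y^i$, and no other variable of $W'$. The last two copies of $\cT_j$ also have disjoint variable sets, and the same argument gives
\begin{equation}\label{eq:T}
[1]_{W'}T=\sum_{\alpha,\beta}k_{\alpha\beta,\alpha\beta}.
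\end{equation}
By \eqref{eq:H}, we have $[X_{\alpha\beta}X'_{\alpha\beta}]_WH=[1]_{X\cup X'}\,k_{\alpha\beta,\alpha\beta}$. Summing over $\alpha,\beta$ and using \eqref{eq:T} completes the proof.
\end{proof}

\begin{corollary}\label{cor:system}
For every $j\ge1$ there is a system with $M\le6^{j+2}$ unknowns, of degrees between $1$ and $8j+3$ and with $d_1=1$, as follows. Its variables include a block $B$ of level $j$, and a variable $\omega\notin B$ that appears in no coefficient. Every linear form $\lambda$ in the variables of $B$ is the value of $\Phi_1$ in some exact solution. No formal solution has $\Phi_1=\omega$.
\end{corollary}

\begin{proof}
Take disjoint blocks $B,X,X'$ of level $j$ and a further variable $\omega$. Take unknowns $\Phi_1,C,H$ of degrees $1,1,3$. Impose the equation
$$H=\Big(\sum_\alpha B_\alpha X_\alpha\Big)C$$
and the equations $\cT_j(H,\Phi_1;X,X')$. If $\lambda=\sum c_\alpha B_\alpha$, set $C=\sum c_\alpha X'_\alpha$ and use completeness. In a formal solution, soundness gives
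$[1]_W\Phi_1=\sum_\alpha B_\alpha\,[X'_\alpha]_WC$.
The right side lies in the ideal generated by $B$, whereas $[1]_W\omega=\omega$ does not.
\end{proof}

\subsection{From systems to partial functions}

\begin{proposition}\label{prop:core}
Let $j\ge1$ and $d_0=64j+96$. There are a space $V_0=\F^{n_0}$, whose coordinates include a block $B$ of level $j$ and a further coordinate $\omega$, and disjoint sets $\Omega_0,\Omega_1\subseteq V_0$, membership in which does not depend on $\omega$, such that the following holds. For a linear form $\lambda$, let $\varphi_\lambda$ be the partial function equal to $0$ on $\Omega_0$ and to $\lambda$ on $\Omega_1$.
\begin{itemize}
\item[(a)] If $\lambda$ is a linear form in $B$, then $\varphi_\lambda$ extends to a polynomial of degree at most $d_0$.
\item[(b)] Every polynomial $P$ of degree at most $d_0$ has $\err(P,\varphi_\omega)\ge\xi$, where $\xi=p^{-O(j)}$.
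\end{itemize}
\end{proposition}

\begin{proof}
Take the system of Corollary~\ref{cor:system}. We first assign an address to each unknown, using a cover-free family in the sense of Kautz and Singleton~\cite{KSi}.

Let $L=8j+12$ and $Q=2^{12}$, so that $d_0=8L$. Two random words in $[Q]^L$ agree in at least $L/6$ positions with probability at most $2^LQ^{-L/6}=2^{-L}$. Since $M^2<2^L$, there are words $c_1,\ldots,c_M\in[Q]^L$ any two of which agree in fewer than $L/6$ positions. Let $\Sigma=[L]\times[Q]\times\{0,1\}$, and give $(l,x,b)$ the weight $7+b$. Define
$$S_i=\{(l,c_i(l),b_{i,l}):l\in[L]\},$$
where $b_{i,l}=1$ for exactly $L-d_i$ values of $l$. These sets have two properties.
\begin{itemize}
\item[(S1)] The total weight of $S_i$ is $d_0-d_i$.
\item[(S2)] Each $S_i$ has at least two elements outside the union of any five of the other sets.
\end{itemize}

For each equation $e$ and each $i\in I_e$, choose $\sigma_{e,i}\in S_i$ that lies in no $S_{i'}$ with $i'\in I_e\setminus\{i\}$. For $u\in\F^{\cU}$, define $a_e(u)\in\F^\Sigma$ as follows. Its coordinate $\sigma_{e,i}$ is $R_{e,i}(u)$. Its remaining coordinates in $\bigcup_{i\in I_e}S_i$ are $1$, and all other coordinates are $0$. By (S2),
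\begin{equation}\label{eq:address}
a_e(u)^{S_i}=R_{e,i}(u)\ \text{ for }i\in I_e,\qquad a_e(u)^{S_i}=0\ \text{ for }i\notin I_e.
\end{equation}

Let $y$ and $a(y)$ be as in Claim~\ref{cl:weights}. There are $15QL=O(j)$ variables $y$. Let $V_0$ be the space of pairs $(y,u)$. Put $(y,u)$ in $\Omega_1$ if $a(y)=1_{S_1}$. Put it in $\Omega_0$ if either
\begin{itemize}
\item[(Z1)] the support of $a(y)$ contains none of the sets $S_i$, or
\item[(Z2)] $a(y)=a_e(u)$ for some equation $e$.
\end{itemize}
Neither set depends on $\omega$. They are disjoint. This is clear for (Z1). For (Z2), the equation $e$ involves some unknown $i\ne1$, and by (S2) the vector $a_e(u)$ equals $1$ at some element of $S_i\setminus S_1$.

To prove (a), take an exact solution with $\Phi_1=\lambda$, and let
$$P(y,u)=\sum_ia(y)^{S_i}\,\Phi_i(u).$$
It has degree at most $d_0$ by (S1). It equals $\lambda$ on $\Omega_1$ by (S2). It vanishes in case (Z1), and by \eqref{eq:address} it vanishes in case (Z2).

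To prove (b), we first show that no polynomial $P$ of degree at most $d_0$ extends $\varphi_\omega$. Suppose that $P$ does, and let $\tilde P=\sum_\mu a^\mu P_\mu$ be given by Claim~\ref{cl:weights}. If $S\subseteq\Sigma$ contains no $S_i$, then (Z1) shows that $\tilde P(a,u)=0$ for all $a$ supported in $S$. Hence $P_\mu=0$ unless the support of $\mu$ contains some $S_i$. Write $P_i$ for $P_\mu$ with $\mu=1_{S_i}$. By (S1), $\deg P_i\le d_i$.

Fix an equation $e$. By (Z2),
$$\sum_\mu a_e(u)^\mu P_\mu(u)=0\qquad\text{for all }u.$$
A nonzero term has $\mu$ supported in $\bigcup_{i\in I_e}S_i$. So by (S2), $\mu=1_{S_i}+\mu'$ for some $i\in I_e$ and some nonnegative vector $\mu'$. Let $|\mu'|$ be the sum of its entries. The coordinates of $a_e(u)$ have degree at most $6$, and all weights are at least $7$. Hence the term has degree at most
$$(\deg R_{e,i}+6|\mu'|)+(d_i-7|\mu'|)=D_e-|\mu'|.$$
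Only the terms with $\mu'=0$ contribute in degree $D_e$. By \eqref{eq:lead} and \eqref{eq:address}, the elements $\Phi_i=P_i^{(d_i)}$ therefore form a formal solution.

Finally, $\tilde P(1_{S_1},u)=\omega$. By (S2), a nonzero term of the left side has $\mu=1_{S_1}+\mu'$, and its degree is at most $1-7|\mu'|$. So $P_1=\omega$, and thus $\Phi_1=\omega$. This contradicts Corollary~\ref{cor:system}.

Hence every $P$ of degree at most $d_0$ disagrees with $\varphi_\omega$ at some point $(y,u)$. Fix this $y$. If the point is in $\Omega_1$ or is of type (Z1), then $P-\varphi_\omega$ is defined for all $u$, and it is a nonzero polynomial in $u$ of degree at most $d_0$. If the point is of type (Z2), then the set $\{u:a_e(u)=a(y)\}$ is cut out by at most five equations of degree at most $6$. Its indicator function times $P(y,\cdot)$ is a nonzero polynomial of degree at most $d_0+30(p-1)$. In all cases the disagreement covers at least a $p^{-30}\Delta_{d_0}$ fraction of the values of $u$. So we may take $\xi=p^{-15QL-30}\Delta_{d_0}$.
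\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $t$ be the least integer with $p^{-t}\le\delta$. Then $p^{-t}>\delta/p\ge\Delta_d/(p\eps)$, and so
$$d-t(p-1)>(p-1)\big(\log_p(1/\eps)-1\big).$$
Apply Proposition~\ref{prop:core} with $j=\lfloor c_1\log(1/\eps)\rfloor$. If $c_1=c_1(p)>0$ and $\eps_0$ are small enough, then $j\ge1$ and
$$\xi\ge\eps^{1/4},\qquad w:=d-t(p-1)-d_0\ge1.$$
Let $N=|B|=2^{2^j}$. For large $n$, write the points of $\F^n$ as $(z,v,x)\in\F^t\times\F^{n_1}\times V_0$. Let $G:\F^{n_1}\to\F$ be given by Claim~\ref{cl:balanced}, with this $w$ and with $K=|V_0|$. The function
$$\chi(z,v)=1_{z=0}\cdot G(v)$$
has degree $d-d_0$.

Define a partial function $\psi_\lambda$ on $\F^n$. It equals $0$ where $\chi(z,v)=0$. It equals $\chi(z,v)\varphi_\lambda(x)$ where $\varphi_\lambda(x)$ is defined. It is undefined elsewhere. The undefined set does not depend on $\lambda$, and its measure $\rho$ is at most $p^{-t}\le\delta$. Choose $\nu$ so that
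$$(1-1/p)\big(\rho+\nu(1-\rho)\big)=(1-\eps)\delta.$$
Since $\rho\le\delta$ and $\eps<1/p$, we have $\nu\ge0$. The upper bound on $\delta$ gives $1-\nu\ge\sqrt\eps$.

Let $f_\lambda:\F^n\to\F$ be the following random function, with independent choices at different points. Where $\psi_\lambda$ is undefined, $f_\lambda$ is uniform. Elsewhere it is uniform with probability $\nu$, and otherwise it equals $\psi_\lambda$. For every polynomial $P$,
$$\E\,\dist(f_\lambda,P)=(1-\eps)\delta+(1-\nu)\,\err(P,\psi_\lambda).$$
There are at most $p^{(n+1)^d}$ polynomials of degree at most $d$, and there are $p^n$ points. By Hoeffding's inequality and a union bound, with probability $1-o_n(1)$,
\begin{equation}\label{eq:conc}
\Big|\dist(f_\lambda,\RM(d))-(1-\eps)\delta-(1-\nu)\min_{P\in\RM(d)}\err(P,\psi_\lambda)\Big|<\eps\delta.
\end{equation}

Let $A$ be an independent, uniformly random invertible affine map of $\F^n$. Define $f^{\rm close}=Af_\lambda$, where $\lambda$ is a uniformly random linear form in $B$, and $f^{\rm far}=Af_\omega$. We prove three statements.
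\begin{itemize}
\item[{\bf(i)}] With probability $1-o_n(1)$, the function $f^{\rm close}$ is $\delta$-close to $\RM(d)$.
\item[{\bf(ii)}] With probability $1-o_n(1)$, the function $f^{\rm far}$ is $(1+\eps)\delta$-far from $\RM(d)$.
\item[{\bf(iii)}] For any algorithm of dimension $m\le N-6$, the probabilities of accepting $f^{\rm close}$ and $f^{\rm far}$ differ by at most $1/10$.
\end{itemize}
By (i) and (ii), these probabilities differ by at least $1/3-o_n(1)$ for a correct algorithm. So its dimension is at least $N-5$, which is at least $2^{\eps^{-c}}$ for a suitable $c>0$. This proves the theorem.

\subsection{Proof of (i)}

By Proposition~\ref{prop:core}(a), $\varphi_\lambda$ extends to a polynomial $P$ of degree at most $d_0$. Then $\chi(z,v)P(x)$ extends $\psi_\lambda$ and has degree at most $d$. The statement follows from \eqref{eq:conc}, since $A$ preserves the distance from $\RM(d)$.

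\subsection{Proof of (ii)}

Let $P\in\RM(d)$, and put $\eta=\err(P,\psi_\omega)$. The polynomial
$$P'(v,x)=\sum_{z\in\F^t}P(z,v,x)$$
has degree at most $d-t(p-1)=d_0+w$. Wherever $\varphi_\omega(x)$ is defined, we have $\sum_z\psi_\omega(z,v,x)=G(v)\varphi_\omega(x)$. Hence
$$\E_v\,\eta(v)\le p^t\eta,\qquad\text{where }\ \eta(v)=\err\big(P'(v,\cdot),\,G(v)\varphi_\omega\big).$$

Expand $P'$ in the monomials of $x$. A monomial of degree larger than $d_0$ has as its coefficient a polynomial in $v$ of degree less than $w$. There are at most $|V_0|$ such coefficients. Partition $\F^{n_1}$ into cells according to their values. By Claim~\ref{cl:balanced}, there is a balanced cell on which $\eta(v)$ has average at most $2p^t\eta$. This cell contains points $v_0,v_1$ with
$$G(v_0)=0,\qquad G(v_1)=1,\qquad \eta(v_0),\eta(v_1)\le4p^{t+1}\eta.$$
Since $v_0$ and $v_1$ lie in one cell, $P''=P'(v_1,\cdot)-P'(v_0,\cdot)$ has degree at most $d_0$. By Proposition~\ref{prop:core}(b),
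$$\xi\le\err(P'',\varphi_\omega)\le8p^{t+1}\eta.$$
Therefore, if $\eps_0$ is small enough,
$$(1-\nu)\eta\ \ge\ \sqrt\eps\cdot\frac{\eps^{1/4}\delta}{8p^2}\ \ge\ 3\eps\delta.$$
Together with \eqref{eq:conc}, this gives (ii).

\subsection{Proof of (iii)}

We may fix the coins of the algorithm. We reveal $A$ gradually. Whenever a query falls outside the affine span of the earlier queries, its image under $A$ is uniform outside the affine span of the earlier images. So we may draw in advance a uniformly random affinely independent sequence $q_0,\ldots,q_m\in\F^n$, independent of $f_\lambda$, and use its terms as these images in turn. The image of every query is then an affine combination of the $q_i$, with coefficients known to the algorithm.

Let $q_i^-$ denote $q_i$ with the coordinate $\omega$ deleted. The value of $\psi_\lambda$ at a point, and whether it is defined, depend only on the coordinates other than $\omega$ and on the value of $\lambda$. The random choices in $f_\lambda$ are independent at distinct points. Hence, in both cases, the answers are obtained by one and the same randomized procedure from the sequence
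\begin{equation}\label{eq:view}
\big(q_i^-,\lambda(q_i)\big)_{0\le i\le m}.
\end{equation}

Replace the $q_i$ by independent uniform points. This changes their distribution by at most $p^{m-n}\le2^{-6}$ in statistical distance. For $\lambda=\omega$, the values $\lambda(q_i)$ are now uniform and independent, given all the $q_i^-$. For a random linear form in $B$ the same is true, provided that the vectors $B(q_0),\ldots,B(q_m)\in\F^N$ are linearly independent. This fails with probability at most $p^{m+1-N}\le2^{-5}$. So the two distributions of \eqref{eq:view} have statistical distance at most $2\cdot2^{-6}+2^{-5}<1/10$. \qed

\section{Proof of Theorem~\ref{thm:single}}

We place a polynomial on an affine subspace, and surround it by markers that announce its degree. Large degrees are announced by sparse markers, which a tester can ignore.

The functions take values in $\F\cup\{*,\circ\}$. Let $\sh(f)$ be obtained from $f$ by replacing every field element by a symbol $\bullet$. For $s\ge3$, define $\theta_s:\F^s\to\{\bullet,*,\circ\}$ to be $\bullet$ at the origin, $*$ at the vectors $e_1,\ldots,e_s,e_1+\cdots+e_s$, and $\circ$ elsewhere. A \emph{shape} is a function $\theta_s\circ a$ with $a:\F^n\to\F^s$ affine. It is \emph{full of scale $s$} if $a$ is onto.

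\begin{claim}\label{cl:circuit}
If $b:\F^s\to\F^{s'}$ is affine and $\theta_{s'}\circ b=\theta_s$, then $s'=s$ and $b$ is a bijection.
\end{claim}

\begin{proof}
We have $b^{-1}(0)=\{0\}$, so $b$ is linear and injective. It maps the $s+1$ starred vectors, which are linearly dependent, to distinct starred vectors. Every proper subset of the $s'+1$ starred vectors of $\F^{s'}$ is linearly independent. Hence $s=s'$.
\end{proof}

By composing with a right inverse of $a$, we see that a full shape has a unique scale, and that the affine map is onto in each of its representations.

Let $\cP$ consist of all $f$ that satisfy two conditions. First, $\sh(f)$ is a shape. Second, if this shape is full of scale $s$, then $f$ is a polynomial of degree at most $s$ on the affine subspace $\sh(f)^{-1}(\bullet)$. If $f\in\cP$ and $\sh(Af)$ is full, then $\sh(f)$ is full of the same scale. It follows that $\cP$ is affine-invariant.

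\subsection{The lower bound}

Given $g:\F^n\to\F$, define $\hat g$ on $\F^d\times\F^n$ by $\hat g(0,x)=g(x)$, and by $\hat g(z,x)=\theta_d(z)$ for $z\ne0$. We claim that
\begin{equation}\label{eq:reduce}
\min\{1/10,\ \dist(g,\RM(d))\}\ \le\ p^d\,\dist(\hat g,\cP)\ \le\ \dist(g,\RM(d)).
\end{equation}
The second inequality is clear. For the first, let $h\in\cP$ satisfy $\dist(\hat g,h)<p^{-d}/10$. The graph of a random affine map $\F^d\to\F^n$ contains, in expectation, fewer than $1/10$ points of disagreement. So some such graph contains none. By Claim~\ref{cl:circuit}, $\sh(h)$ is full of scale $d$. Its $\bullet$-set is thus an affine subspace of codimension $d$. This subspace must be $\{0\}\times\F^n$, since otherwise $\dist(\hat g,h)\ge p^{-d}/2$. Hence $h(0,\cdot)\in\RM(d)$, and \eqref{eq:reduce} follows.

Given a small $\eps$, let $d=\Theta(\log(1/\eps))$ be the largest integer with $p^{-d}\Delta_d\ge2\eps$. By \eqref{eq:reduce}, an $\eps$-estimator for $\cP$ distinguishes functions that are $1/20$-close to $\RM(d)$ from those that are $(1/20+\Delta_d)$-far, with no increase in dimension. By Theorem~\ref{thm:main}, its dimension is at least $2^{(20\Delta_d)^{-c}}=2^{\eps^{-\Omega(1)}}$.

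\subsection{The tester}

Let $k=\lceil C\log(1/\eps)\rceil$ for a large constant $C$. The test accepts all members of $\cP$. Suppose that it accepts $f$ with probability more than $1/3$. We show that $f$ is $\eps$-close to $\cP$.

The constant function $\circ$ is in $\cP$, so we may assume that more than an $\eps$ fraction of the values of $f$ differ from $\circ$. By Claim~\ref{cl:sample}, with probability $0.99$ more than an $\eps/2$ fraction of the values of $Af$ differ from $\circ$. An affine subspace of $\F^s$ of dimension $l$ contains at most $l+2$ points where $\theta_s\ne\circ$. Choose $r=O(\log(1/\eps))$ so that $(l+2)p^{-l}\le\eps/2$ for all $l>r$. Call $A$ \emph{good} if $Af\in\cP$ and $\sh(Af)$ is invariant under translation by a subspace of codimension at most $r$. Then $A$ is good with probability at least $0.32$.

We first recover the shape. Let $\eta=\eps p^{-3r-2}/2400$, and put
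$$\tau(h)=\Pr_x[\sh(f)(x+h)\ne\sh(f)(x)],\qquad S=\{h\in\F^n:\tau(h)\le\eta\}.$$
A uniform $z\in\F^k$ is a period of $\sh(Af)$ with probability at least $0.32p^{-r}$. Condition on $z\ne0$. Then the image $h$ of $z$ under the linear part of $A$ is uniform. Given $h$, the restriction of $A$ to a complement of $z$ is a uniform affine map. So if $h\notin S$, Claim~\ref{cl:sample} shows that $z$ is a period with probability at most $p^{2-k}/\eta^2$. For large $C$, it follows that $S$ has density at least $p^{-r}/4$.

The span $U$ of $S$ therefore has codimension at most $r+2$. Every $u\in U$ is a sum of at most $12p^r$ elements of $S$. Indeed, $S=-S$ and $0\in S$, so every third partial sum of a shortest representation of $u$ gives a new disjoint translate of $S$. Since $\tau$ is subadditive,
$$\tau(u)\le\eta':=12p^r\eta=\eps p^{-2r-2}/200\qquad\text{for all }u\in U.$$
Taking the most frequent value on each coset of $U$, we get a $U$-invariant function $\phi$ with $\dist(\sh(f),\phi)\le\eta'$.

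With probability at least $0.98$, the map $A$ is onto modulo $U$ and $\dist(\sh(Af),A\phi)<p^{-2r-2}$. If $A$ is also good, then both functions are invariant under a subspace of codimension at most $2r+2$, so they are equal. Thus with probability at least $1/4$,
\begin{equation}\label{eq:verygood}
Af\in\cP,\qquad \sh(Af)=A\phi,\qquad A\text{ is onto modulo }U.
\end{equation}
For such an $A$, choose an affine map $A'$ with $A(A'(x))\in x+U$ for all $x$. Then $\phi=\phi\circ A\circ A'$, so $\phi$ is a shape. If it is not full, then $f$ is $\eta'$-close to $\cP$ and we are done.

Suppose that $\phi=\theta_s\circ a$ with $a$ onto, and let $Y=a^{-1}(0)$. As $Y$ is $U$-invariant, $s\le r+2$. Let $g:Y\to\F$ be the restriction of $f$, with the values $*$ and $\circ$ replaced by $0$. In the event \eqref{eq:verygood}, the map $a\circ A$ is onto, and $g\circ A$ has degree at most $s$ on $A^{-1}(Y)$.

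Assume that $g$ is $\eps/2$-far from degree $s$, and let $t=\lceil(s+1)/(p-1)\rceil$. Then $\dim Y\ge t$, since otherwise every function on $Y$ has degree at most $s$. A random affine map $\F^t\to Y$ is injective with probability at least $1/4$. So by Theorem~\ref{thm:test}, its composition with $g$ has degree larger than $s$ with probability at least $\kappa\eps/8$. Given that $a\circ A$ is any fixed surjection, $A$ restricts to a uniform affine map from a space of dimension $k-s$ into $Y$. By Claim~\ref{cl:sample}, the event \eqref{eq:verygood} then has probability at most
$$p^{2t+1+s-k}\,(8/\kappa\eps)^2<1/4,$$
which is a contradiction. Hence $g$ is $\eps/2$-close to degree $s$, and $f$ is $(\eta'+\eps/2)$-close to $\cP$. \qed

\section{Proof of Theorem~\ref{thm:large}}

Write $n=2k$, and let $t\in\K$ have multiplicative order $2^k+1$. Degrees in this section refer to $\K$ as a vector space over $\F_2$. Let $\cP$ be the space of pairs $(g,h)$ of functions $\K\to\F_2$, each of degree at most $2$, such that
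$$g(x)+h(tx)+h(x)\quad\text{has degree at most }1.$$
This condition involves only the quadratic parts of $g$ and $h$. Translations preserve quadratic parts, and dilations commute with multiplication by $t$. So $\cP$ is invariant under all maps $x\mapsto ax+b$.

To test $\cP$, put $\eps'=\min\{\eps/2,1/100\}$. Run one-sided $\eps'$-testers for the three degree conditions, using Theorem~\ref{thm:test}. Suppose that $(g,h)$ is $\eps$-far from $\cP$, while $g$ and $h$ are $\eps'$-close to quadratics $g'$ and $h'$. Then $(g',h')\notin\cP$, so $g'(x)+h'(tx)+h'(x)$ has distance at least $1/4$ from degree $1$. The third function tested has distance at least $1/4-3\eps'>\eps'$ from degree $1$, and is rejected with probability at least $2/3$.

For the lower bound, let $\cC$ be the set of $g$ such that $(g,h)\in\cP$ for some $h$. Let $\Tr$ and $\Tr'$ be the traces of $\K$ and $\F_{2^k}$ over $\F_2$. Every function of degree at most $2$ is uniquely of the form
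$$b+\Tr(c_0x)+\sum_{i=1}^{k-1}\Tr\big(c_ix^{1+2^i}\big)+\Tr'\big(c_kx^{1+2^k}\big),$$
with $b\in\F_2$, $c_0,\ldots,c_{k-1}\in\K$ and $c_k\in\F_{2^k}$. For $1\le i\le k$, the map $h(x)\mapsto h(tx)+h(x)$ multiplies $c_i$ by $1+t^{1+2^i}$, which is zero only for $i=k$. Hence $\cC$ is the subcode of $\RM(2)$ defined by $c_k=0$.

Let $g$ be uniform in $\cC$ or uniform in $\RM(2)$, and let $h$ be a uniformly random function. Since $|\cP|=2^{O(n^2)}$, with probability $1-o_n(1)$ we have
$$\dist((g,h),\cP)=\tfrac12+\tfrac12\,\dist(g,\cC)+o_n(1).$$
This is $1/2+o_n(1)$ in the first case. In the second case $g\notin\cC$ with probability $1-2^{-k}$, and then it is at least $5/8-o_n(1)$. A $0.05$-estimator tells the two cases apart.

It remains to show that the two distributions of $g$ agree on every set of fewer than $n$ points. The argument is close to that of Grigorescu, Kaufman and Sudan~\cite{GKS08}. If they do not agree, there is a set $S$ with $|S|<n$ such that $\sum_{x\in S}g(x)$ vanishes for all $g\in\cC$, but not for all $g\in\RM(2)$. Put $m_i=\sum_{x\in S}x^{1+2^i}$. Then $m_0=(\sum_{x\in S}x)^2=0$, and $m_i=0$ for $1\le i<k$, while $m_k\ne0$. Also $m_{n-i}=m_i^{2^{n-i}}=0$ for $1\le i<k$. Therefore, for all $a,b\in\K$,
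$$\sum_{x\in S}\Tr(ax)\Tr(bx)=\sum_{i=0}^{n-1}\Tr\big(ab^{2^i}m_i\big)=\Tr\big(ab^{2^k}m_k\big).$$
The bilinear form on the right has rank $n$, and the one on the left has rank at most $|S|$. This contradiction completes the proof. \qed

\end{document}
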